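\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks, citecolor=blue, linkcolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}

\numberwithin{equation}{section}

\def\ricc{{\mathrm{Ric}}}
\def\RR{{\mathbb R}}
\def\eps{\varepsilon}
\def\rt{\widetilde{\rho}}
\def\gt{\widetilde{g}}
\def\LL{{\mathcal L}}

\title[Energy growth of critical metrics]{Energy growth and sharp rigidity exponents for critical metrics of a quadratic curvature functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $g$ be a complete metric in dimension $n\geq5$ which is critical for $\mathfrak S^2=\int R_g^2\,dV_g$ on a single end. We prove that either the end is scalar flat, or its energy in the ball of radius $r$ is at least $cr^{\beta_n}$, where $\beta_n=\min\{n-4,\frac{3(n+2)}{n-4}\}$. This bound and its $L^q$ versions are optimal in every dimension. For $5\leq n\leq 9$ we enlarge the known range of $L^q$ rigidity for complete critical metrics with a Killing field, and new examples show that the enlarged range is optimal. We also prove, with no integrability assumption, that complete critical metrics with at least two ends are scalar flat if $n\geq7$, and that the scalar curvature cannot change sign if $n=4$.
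\end{abstract}

\maketitle

\begin{center}
{\bf AMS subject classification: 53C21, 53C24, 53C25}
\end{center}

\section{Introduction}

We study the Riemannian metrics that are stationary for
$$
\mathfrak S^2=\int R_g^2\,dV_g .
$$
Throughout, $M^n$ is a connected smooth manifold without boundary, and $\ricc$ and $R$ are the Ricci and scalar curvatures of a metric $g$ on $M$. We call $g$ \emph{critical on an open set} if the first variation of $\mathfrak S^2$ vanishes for all variations compactly supported in that set. By \cite[Proposition 4.66]{Besse}, this means that
\begin{equation}\label{eq}
R\,\ricc-\nabla^2R=\frac{3}{4(n-1)}R^2g,\qquad \Delta R=\frac{n-4}{4(n-1)}R^2
\end{equation}
hold there. If no set is mentioned, it is the whole of $M$.

Complete critical metrics with positive scalar curvature were classified by Catino \cite{Cat}. For $n\geq5$, Catino, Mastrolia and Monticelli \cite{CMM1} showed that a complete critical metric with finite energy is scalar flat if $R$ is bounded from below. They removed the lower bound for $n\geq10$ in \cite{CMM2}, and Zhang \cite{Zhang} removed it for $5\leq n\leq9$. To describe the strongest result known so far, set
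$$
\beta_n=\min\Big\{n-4,\frac{3(n+2)}{n-4}\Big\},\qquad
P_n=2+\frac{\beta_n}{2}=\begin{cases}\frac n2&\text{if }5\leq n\leq10,\\[2pt] \frac{7n-10}{2(n-4)}&\text{if }n\geq10.\end{cases}
$$
It is proved in \cite{CMM3} that a complete critical metric with $n\geq5$ has either $R\equiv0$ or $R<0$, and that $R\equiv0$ if $R\in L^q(M)$ for some $0<q\leq P_n$. Examples in the same paper show that $P_n$ is optimal for $n=6$ and $n\geq10$. Whether the range can be enlarged for $n=5,7,8,9$ is left open there.

Our main result replaces integrability by a growth condition and requires the equation only near infinity. In this form the exponent $P_n$ is optimal in all dimensions. An \emph{end} of a complete manifold is an unbounded component of $M\setminus K$, where $K$ is a non-empty compact set. We fix $o\in M$, write $B_r=B_r(o)$, and define $\kappa_n>0$ by
$$
\kappa_n^2=\frac{n-4}{8(n-1)\beta_n}.
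$$

\begin{teo}\label{t-end}
Let $(M^n,g)$, $n\geq5$, be complete, and suppose that $g$ is critical on an end $E$. Then either $R\equiv0$ on $E$, or
\begin{equation}\label{e-decay}
\limsup_{E\ni x\to\infty}\,d(x,o)^2R(x)\leq-\kappa_n^{-2}
\end{equation}
and for every $0\leq q\leq P_n$ there is $c>0$ such that, for all large $r$,
\begin{equation}\label{e-growth}
\int_{E\cap B_r}|R|^q\,dV_g\geq\begin{cases}c\,r^{2(P_n-q)}&\text{if }q<P_n,\\ c\log r&\text{if }q=P_n.\end{cases}
\end{equation}
In particular, $R\equiv0$ on $E$ if $R\in L^q(E)$ for some $0<q\leq P_n$.

For every $n\geq5$ there is such an end on which equality holds in \eqref{e-decay}, the reverse of \eqref{e-growth} holds with another constant, and $R\in L^q(E)$ for all $q>P_n$.
\end{teo}

The case $q=0$ is a lower bound on volume growth. The case $q=2$ gives the following strengthening of the finite energy theorems of \cite{CMM2,Zhang}.

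\begin{cor}\label{c-energy}
A complete critical metric of $\mathfrak S^2$ in dimension $n\geq5$ is scalar flat if
$$
\liminf_{r\to\infty}\,r^{-\beta_n}\int_{B_r}R^2\,dV_g=0 .
$$
\end{cor}

By Theorem \ref{t-end}, an improvement of $P_n$ must use the equation on more than one neighbourhood of infinity in isolation, or some further hypothesis. We obtain one for metrics with a continuous symmetry. For $5\leq n\leq9$ let
$$
Q_n=\frac n2+\frac{10-n}{2(n-4)}>P_n .
$$

\begin{teo}\label{t-kill}
Let $5\leq n\leq9$.
\begin{itemize}
\item[(i)] A complete critical metric on $M^n$ which has a non-zero Killing field, and satisfies $R\in L^q(M)$ for some $0<q\leq Q_n$, is scalar flat.
\item[(ii)] If $N^{n-2}$ is a closed hyperbolic manifold, then $\RR^2\times N$ carries a complete, rotation invariant, critical metric with $R<0$ such that, for $q>0$, $R\in L^q$ if and only if $q>Q_n$.
\end{itemize}
\end{teo}

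The last two results need no integrability at all.

\begin{teo}\label{t-two}
Let $(M^n,g)$, $n\geq7$, be a complete critical metric of $\mathfrak S^2$. If the complement of some compact set has at least two unbounded components, then $g$ is scalar flat.
\end{teo}

This fails for $n=6$, by \cite[Theorem 1.5]{CMM3}. Under a finite energy assumption, the case $7\leq n\leq9$ appeared in an early preprint version of \cite{CMM2}. For $n\geq10$, compare the connectedness at infinity of steady solitons \cite{MW}.

The existence of complete critical metrics whose scalar curvature changes sign was posed as a problem in \cite{CMM2}. Such metrics are excluded in \cite{CMM3} for $n=3$ and $n\geq5$. We settle the remaining dimension.

\begin{teo}\label{t-four}
Let $(M^4,g)$ be a complete critical metric of $\mathfrak S^2$. Then either $R\equiv0$, or $R<0$ everywhere, or $(M,g)$ is a compact Einstein manifold with $R>0$.
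\end{teo}

The proof of Theorem \ref{t-end} has three steps. First, where $R$ is positive it decays at least quadratically, as in \cite{CMM3}, and a Busemann type comparison shows that such fast decay is impossible on an end. Second, we show that $v=|R|^{-1/2}$ satisfies $|\nabla v|^2\leq\kappa_n^2(1+Cv^{-\delta})$. For complete critical metrics the bound $|\nabla v|\leq\kappa_n$ is known \cite{CMM2,Zhang}. On an end there is an error term, and its power decay is what gives the exact rates in \eqref{e-growth}. Third, we estimate the Jacobian of the gradient flow of $v$. Theorem \ref{t-kill} rests on a lower bound for the spectrum of the quasi-Einstein metric $|R|g$ used in \cite{Zhang}.

We do not determine the optimal exponent for complete critical metrics \emph{without} symmetry when $n=5,7,8,9$. It lies between $P_n$ and $Q_n$, and Theorem \ref{t-kill}(ii) lowers the upper bound of \cite{CMM3} as follows.
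\begin{center}
\begin{tabular}{l|cccc}
$n$&$5$&$7$&$8$&$9$\\ \hline
lower bound $P_n$&$2.5$&$3.5$&$4$&$4.5$\\
upper bound $Q_n$&$5$&$4$&$4.25$&$4.6$\\
upper bound in \cite{CMM3}&$12.5$&$6.5$&$5.75$&$5.3$
\end{tabular}
\end{center}
By Theorem \ref{t-kill}(i), an example that lowered $Q_n$ further would have no Killing fields.

Section \ref{s-sign} deals with the sign of $R$ and contains the proof of Theorem \ref{t-four}. The gradient estimate is in Section \ref{s-grad}. Theorems \ref{t-end}, \ref{t-kill} and \ref{t-two} are proved in Sections \ref{s-end}, \ref{s-kill} and \ref{s-two}.

\section{Sign of the scalar curvature}\label{s-sign}

Put $a=\frac1{4(n-1)}$. Where $R\neq0$, let $w=\log|R|$ and $L=\Delta+\langle\nabla w,\nabla\,\cdot\,\rangle$. Then \eqref{eq} becomes
\begin{equation}\label{eqw}
\ricc=\nabla^2w+dw\otimes dw+3aR\,g,\qquad Lw=(n-4)aR .
\end{equation}
The first lemma is essentially contained in \cite[Section 2]{CMM3}.

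\begin{lemma}\label{l-nodal}
Let $g$ be critical on a connected open set $E$, with $R\not\equiv0$ on $E$. Then the following hold in $E$.
\begin{itemize}
\item[(i)] Zero is a regular value of $R$.
\item[(ii)] Every point has a neighbourhood in which any two points of $\{R\geq0\}$ are joined by a minimizing geodesic contained in $\{R\geq0\}$.
\item[(iii)] If $R\geq0$ along a geodesic segment and $R>0$ at one of its points, then $R>0$ at all its interior points.
\end{itemize}
\end{lemma}

\begin{proof}
Along a unit speed geodesic $\gamma$, the function $f=R\circ\gamma$ solves the linear equation $f''=(\ricc(\dot\gamma,\dot\gamma)-3aR)f$. Uniqueness for this equation gives (iii). It also shows that the closed set $\{R=0,\nabla R=0\}$ is open, which gives (i). By Sturm comparison, a non-trivial solution cannot have two zeros on a short segment, and (ii) follows.
\end{proof}

Let $\gamma:[0,\ell]\to\{R\neq0\}$ be a unit speed geodesic in the set where $g$ is critical, and write $w'=(w\circ\gamma)'$. For piecewise smooth $\varphi$ with $\varphi(\ell)=0$, set
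$$
\mathcal I(\varphi)=\int_0^\ell\Big(n\varphi'^2-(\varphi w'-\varphi')^2-3aR\varphi^2\Big)dt .
$$

\begin{lemma}\label{l-comp}
If $\varphi(0)=0$ and $\gamma$ minimizes length among nearby curves with the same endpoints, then $\mathcal I(\varphi)\geq0$. If $\varphi(0)=1$, there is a smooth function $\rt$ near $z=\gamma(0)$ such that $\rt(x)$ is the length of a curve close to $\gamma$ joining $x$ to $\gamma(\ell)$, and
$$
\rt(z)=\ell,\qquad|\nabla\rt(z)|=1,\qquad L\rt(z)=\mathcal I(\varphi).
$$
In particular, the choice $\varphi=1-t/\ell$ gives
\begin{equation}\label{e-comp}
L\rt^{\,2}(z)\leq2(n+1)+2\ell^2\max_\gamma R^-,\qquad R^-=\max\{-R,0\}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqw} and an integration by parts,
$$
\int_0^\ell\big((n-1)\varphi'^2-\ricc(\dot\gamma,\dot\gamma)\varphi^2\big)dt=\mathcal I(\varphi)+\varphi(0)^2w'(0).
$$
The first claim is thus the second variation inequality. For the second, let $\rt(\exp_z\zeta)$ be the length of $t\mapsto\exp_{\gamma(t)}(\varphi(t)\zeta(t))$, where $\zeta(t)$ is the parallel transport of $\zeta$. The variation formulas give $\nabla\rt(z)=-\dot\gamma(0)$ and $\Delta\rt(z)=\mathcal I(\varphi)+w'(0)$.
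\end{proof}

\begin{prop}\label{p-sign}
Let $(M^n,g)$, $n\geq5$, be complete and critical on an end $E$, with $R\not\equiv0$ on $E$. Then $R<0$ on $E$ outside a bounded set.
\end{prop}

\begin{proof}
By Lemma \ref{l-nodal}(i) it suffices to show that $E\cap\{R>0\}$ is bounded. Let $d_K=d(\cdot,K)$, and consider the closed sets
$$
D=\{x\in E:\ d_K\geq1,\ R\geq0\},\qquad S=D\cap\{d_K=1\}.
$$
Let $d_D\in[0,\infty]$ be the length distance in $D$, and let $T(y)=d_D(y,S)\geq d_K(y)-1$. By the Arzel\`a--Ascoli theorem, $d_D$ is lower semicontinuous and finite distances are attained. Suppose that $R(y)>0$, $R(z)>0$ and $d_D(y,z)<T(y)$. A shortest path from $z$ to $y$ avoids $S$, so by Lemma \ref{l-nodal} it is a geodesic in the interior of $D$ along which $R>0$. Hence the functions $\rt$ of Lemma \ref{l-comp} touch $d_D(y,\cdot)$ from above at $z$.

\smallskip
\emph{Step 1: quadratic decay.} Let $y\in D$ with $R(y)>0$, let $0<T\leq T(y)$ be finite, and put $\rho=d_D(y,\cdot)$. The function $R\,(T^2-\rho^2)_+^2$ attains a positive maximum on $D$ at some $z$. Then $w+2\log(T^2-\rt^{\,2})$ has a local maximum at $z$. (If $z=y$, we take $\rt=d(y,\cdot)$, whose square is smooth and satisfies \eqref{e-comp}.) By \eqref{eqw} and \eqref{e-comp}, at $z$,
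$$
0\geq(n-4)aR-\frac{4(n+1)}{T^2-\rho^2}-\frac{8\rho^2}{(T^2-\rho^2)^2}.
$$
So the maximum is at most $C_nT^2$, and $R(y)\leq C_nT^{-2}$. Consequently
\begin{equation}\label{e-KO}
T(y)<\infty\qquad\text{and}\qquad R(y)\leq C_nT(y)^{-2}.
\end{equation}

\emph{Step 2: the decay is too fast.} Suppose that $y_j\in D$ is a divergent sequence with $R(y_j)>0$. Put $b_j=T(y_j)-d_D(y_j,\cdot)$, and note that $b_j\leq T(\cdot)$. A shortest path from $y_j$ to $S$ contains a point $x_j$ with $d_K(x_j)=2$, and $b_j(x_j)\geq1$. After passing to a subsequence, $x_j$ converges. Lemma \ref{l-nodal}(i),(ii) then gives a fixed $z_0\in D$ with $R(z_0)>0$ and $d_D(z_0,x_j)\leq\frac12$ for large $j$. Thus $b_j(z_0)\geq\frac12$.

Let $z_j$ be a maximum point of $R\,(b_j)_+^{3/2}$ on $D$, and write $b=b_j(z_j)>0$. The maximum is at least $2^{-3/2}R(z_0)$, and by \eqref{e-KO} it is at most $C_nb^{-1/2}$. Therefore $b$ is bounded independently of $j$, and $\ell=d_D(y_j,z_j)=T(y_j)-b\to\infty$.

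Let $\gamma$ be a shortest path from $z_j$ to $y_j$, and apply Lemma \ref{l-comp} with $\varphi=\min\{1,2-2t/\ell\}$. The function $w+\frac32\log(T(y_j)-\rt)$ has a local maximum at $z_j$, and $Lw\geq0$. Hence
\begin{equation}\label{e-bus}
-\frac1b\leq L\rt(z_j)\leq\frac{2n}{\ell}-\int_0^{\ell/2}w'^2\,dt .
\end{equation}
On the other hand $b_j(\gamma(t))=b+t$, so by maximality
$$
G(t):=w(\gamma(t))-w(z_j)+\tfrac32\log(1+t/b)\leq0,\qquad G(0)=0 .
$$
Write $w'=\omega+G'$ with $\omega=-\frac{3}{2(b+t)}$. Since $\omega<0<\omega'$, integration by parts gives $\int_0^{\ell/2}\omega G'\,dt\geq0$. Therefore
$$
\int_0^{\ell/2}w'^2\,dt\geq\int_0^{\ell/2}\omega^2\,dt\geq\frac9{4b}-\frac9{2\ell}.
$$
With \eqref{e-bus} this gives $\frac5{4b}\leq\frac{2n+5}{\ell}$, which is false for large $j$.
\end{proof}

If $g$ is complete and critical on all of $M$, with $n\geq5$ and $R\not\equiv0$, then $M$ is non-compact, by integration of \eqref{eq}. Proposition \ref{p-sign} with $K=\{o\}$, the maximum principle and Lemma \ref{l-nodal}(i) then give $R<0$ on $M$. This recovers the alternative of \cite{CMM3}.

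\begin{proof}[Proof of Theorem \ref{t-four}]
If $R\leq0$, Lemma \ref{l-nodal}(i) gives $R\equiv0$ or $R<0$. Otherwise let $\Omega$ be a component of $\{R>0\}$. If $\Omega$ is bounded, the harmonic function $R$ has an interior maximum in $\Omega$. Then $R$ is constant on $\Omega$, so $\Omega=M$ is compact, and $g$ is Einstein by \eqref{eq}.

Suppose that $\Omega$ is unbounded. Join a fixed point of $\Omega$ to a divergent sequence in $\Omega$ by shortest paths in $\{R\geq0\}$. By Lemma \ref{l-nodal}, these are geodesics in $\Omega$, and they subconverge to a geodesic $\gamma:[0,\infty)\to\Omega$. By Lemma \ref{l-comp} and passage to the limit, $\mathcal I(\varphi)\geq0$ along $\gamma$ for every compactly supported $\varphi$ with $\varphi(0)=0$.

As in the logarithmic growth lemma of \cite{Zhang}, we test with $\varphi=\sqrt t$ on $[1,T]$, extended linearly so as to vanish at $0$ and $2T$. Then $\int\varphi'^2=2+\frac14\log T$, and so
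\begin{equation}\label{e-four}
\int_1^Tt\Big(w'-\frac1{2t}\Big)^2dt+\frac14\int_1^TtR\,dt\leq\log T+8\qquad\text{for all }T>1 .
\end{equation}
By the Cauchy--Schwarz inequality,
$$
\big|w(\gamma(T))-w(\gamma(1))-\tfrac12\log T\big|\leq\sqrt{(\log T+8)\log T}\leq\log T+4 .
$$
Hence $R(\gamma(t))\geq ct^{-1/2}$ for $t\geq1$. The second integral in \eqref{e-four} then grows at least like $T^{3/2}$, a contradiction.
\end{proof}

\section{Gradient estimate on an end}\label{s-grad}

In this section $n\geq5$, $g$ is complete and critical on an end $E$, and $R\not\equiv0$ on $E$. By Proposition \ref{p-sign} there is $r_0>0$ such that $u=-R$ is positive on the closed set $E'=E\cap\{d_K\geq r_0\}$. We set
$$
\Gamma=E'\cap\{d_K=r_0\},\qquad\mathcal C=E'\cap\{d_K\leq r_0+1\},\qquad X=|\nabla w|^2,\qquad v=u^{-1/2}.
$$
The sets $\Gamma$ and $\mathcal C$ are compact, and a path can leave $E'$ only through $\Gamma$. Fix $A_0\geq1$ such that $A_0u\geq1$ and $X\leq A_0u$ on $\mathcal C$. The Bochner formula and \eqref{eqw} give
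\begin{equation}\label{e-boch}
\tfrac12LX=|\nabla^2w|^2+X^2-(n-1)auX,\qquad Lw=-(n-4)au .
\end{equation}

We shall use the following local form of the Omori--Yau maximum principle.

\begin{lemma}\label{l-max}
Let $\eps\geq0$, $\psi=u+\eps$, $A\geq A_0$ and $x\in E'\setminus\mathcal C$. Let $B$ be the closed ball with centre $x$ and radius $\lambda=\frac14(A\psi(x))^{-1/2}$, and assume that $X\leq2A\psi$ on $B\cap E'$. Then $B\subset E'\setminus\Gamma$ and $\frac12\psi(x)\leq\psi\leq2\psi(x)$ on $B$.

Moreover, let $F:B\to[-\infty,\infty)$ be continuous, smooth where finite, and finite at $x$. If $F\leq F(x)+\sigma$ on $B$ for some $\sigma>0$, then there is $z\in B$ at which
$$
F\geq F(x),\qquad|\nabla F|\leq C_n\sigma\sqrt{A\psi},\qquad LF\leq C_n\sigma A\psi .
$$
\end{lemma}

\begin{proof}
On $B\cap E'$ we have $|\nabla\psi^{-1/2}|\leq\frac12\sqrt{2A}$. Along a geodesic from $x$ of length at most $\lambda$, and as long as it stays in $E'$, the function $\psi^{-1/2}$ therefore changes by at most $\frac{\sqrt2}8\psi(x)^{-1/2}$. This gives the bounds on $\psi$. If such a geodesic reached $\Gamma$, we would get $\psi(x)\geq\frac1{2A}$, hence $\lambda<1<d(x,\Gamma)$, which is absurd.

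The function $F-2\sigma\lambda^{-2}d(x,\cdot)^2$ attains its maximum on $B$ at an interior point $z$, and $F(z)\geq F(x)$. Since $u\leq\lambda^{-2}$ on $B$, Lemma \ref{l-comp} gives $|\nabla F|\leq4\sigma\lambda^{-1}$ and $LF\leq4(n+2)\sigma\lambda^{-2}$ at $z$. Finally, $\lambda^{-2}\leq32A\psi(z)$.
\end{proof}

\begin{lemma}\label{l-rough}
We have $X\leq A_0u$ on $E'$. In particular $|\nabla v|$ is bounded on $E'$.
\end{lemma}

\begin{proof}
Fix $\eps>0$, and let $\psi=u+\eps$ and $Z=X/\psi$. It is enough to prove that $Z\leq A_0$. Suppose not, and fix a small $\sigma\in(0,\log2)$ depending only on $n$.

We select a point as in the doubling lemma of \cite{PQS}: there is $x\in E'$ with $A:=Z(x)>A_0$ such that $Z\leq e^\sigma A$ at all points of $E'$ within distance $\frac14(A\psi(x))^{-1/2}$ of $x$. Otherwise we could find $x_j\in E'$ with
$$
Z(x_{j+1})>e^\sigma Z(x_j)>A_0,\qquad d(x_j,x_{j+1})\leq\tfrac14(\eps Z(x_j))^{-1/2}.
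$$
This sequence would converge in $E'$ while $Z(x_j)\to\infty$.

Since $x\notin\mathcal C$, Lemma \ref{l-max} applies to $F=\log Z$. It gives a point $z$ at which $X\geq A\psi$, $|\nabla F|\leq C_n\sigma\sqrt X$ and $LF\leq C_n\sigma X$. Put $\theta=u/\psi\in(0,1)$. Then $\nabla\log X=\nabla F+\theta\nabla w$ and $L\log\psi=\theta Lw+\theta(1-\theta)X\leq\theta(1-\theta)X$. By \eqref{e-boch},
$$
LF\geq2X-\frac u2-|\nabla F+\theta\nabla w|^2-\theta(1-\theta)X\geq X-\frac u2-2|\nabla F|\sqrt X-|\nabla F|^2 .
$$
If $\sigma$ is small enough, it follows that $X\leq u$ at $z$. This contradicts $Z(z)\geq A>1$.
\end{proof}

Thus Lemma \ref{l-max} applies with $\eps=0$ and $A=A_0$ at every $x\in E'\setminus\mathcal C$. We denote the corresponding ball by $B^x$. Its radius is at most $v(x)/4$.

\begin{prop}\label{p-grad}
There are $\delta\in(0,1)$ and $C>0$ such that
$$
|\nabla v|^2\leq\kappa_n^2\,(1+Cv^{-\delta})\qquad\text{on }E'.
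$$
\end{prop}

\begin{proof}
Let $y=X/(au)=16(n-1)|\nabla v|^2$, so that $y\leq Y:=A_0/a$. Let
$$
y_n=16(n-1)\kappa_n^2=\max\Big\{2,\frac{2(n-4)^2}{3(n+2)}\Big\}<n<Y .
$$
Take a small $\nu\in(0,\frac12)$, to be fixed in terms of $n$ and $Y$. Then take $b>0$ so large that $F=\log y-bu^\nu$ satisfies $F\leq\log y_n$ on $\mathcal C$. We claim that $F\leq\log y_n$ on $E'$. Since $y$ is bounded, the claim gives the proposition with $\delta=2\nu$.

Suppose that $\sup F>\log y_n$. Applying Lemma \ref{l-max} along a maximizing sequence, we find points $z_j$ at which
$$
F\to\sup F,\qquad|\nabla F|=o(\sqrt u),\qquad LF\leq o(u).
$$
Put $\tau=\nu bu^\nu$. After passing to a subsequence, $y(z_j)$ and $\tau(z_j)$ converge. Their limits, still denoted by $y$ and $\tau$, satisfy
\begin{equation}\label{e-range}
y_n<y\leq Y,\qquad0\leq\tau\leq\nu\log(Y/y_n).
\end{equation}
On $\{X>0\}$ we have $\nabla\log X=\nabla F+(1+\tau)\nabla w$ and
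$$
\frac X2LF=\frac12LX-\frac X2|\nabla\log X|^2-\frac{1+\tau}2X\,Lw-\frac{\tau\nu}2X^2 .
$$
Let $w_{11}$ be the Hessian of $w$ in the direction of $\nabla w$. At $z_j$,
$$
w_{11}=\tfrac12\langle\nabla w,\nabla\log X\rangle=\tfrac{1+\tau}2X+o(u).
$$
Also $|\nabla^2w|^2\geq w_{11}^2+\frac1{n-1}(\Delta w-w_{11})^2$ and $\Delta w=-X-(n-4)au$. We insert these in \eqref{e-boch}, divide by $(au)^2$ and let $j\to\infty$. The result is
\begin{align*}
0&\geq\Big(1-\frac{(1+\tau)^2}4-\frac{\tau\nu}2\Big)y^2+\frac1{n-1}\Big(\frac{3+\tau}2y+n-4\Big)^2-(n-1)y+\frac{(1+\tau)(n-4)}2y\\
&=p(y)+\tau y\left[\frac{n-4}{2(n-1)}(n+1-y)-\Big(\frac{n-2}{4(n-1)}\tau+\frac\nu2\Big)y\right],
\end{align*}
where
$$
p(y)=\frac{3(n+2)}{4(n-1)}(y-2)\Big(y-\frac{2(n-4)^2}{3(n+2)}\Big).
$$
For small $\nu$ this is incompatible with \eqref{e-range}. Indeed, if $y_n<y\leq n$, then both $p(y)$ and the square bracket are positive. If $n\leq y\leq Y$, then $p(y)\geq p(n)>0$, while the other term is $O(\nu)$.
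\end{proof}

\begin{lemma}\label{l-unb}
The function $v$ is unbounded on $E'$.
\end{lemma}

\begin{proof}
We have $L\log v=\frac12(n-4)au$. By Lemma \ref{l-max} with $F=\log v$, there is $\sigma>0$ such that, for every $x\in E'\setminus\mathcal C$, the ball $B^x$ contains a point $x'$ with $v(x')>e^\sigma v(x)$. Suppose that $v\leq v_*$ on $E'$, and iterate $x\mapsto x'$. The total distance covered is at most $v_*/(1-e^{-\sigma})$. If the starting point is far enough from $\mathcal C$, the iteration never stops, and $v\to\infty$ along it. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{t-end}}\label{s-end}

\begin{proof}[Proof of Theorem \ref{t-end}]
Assume that $R\not\equiv0$ on $E$. We keep the notation of Section \ref{s-grad} and write $\kappa=\kappa_n$, $\beta=\beta_n$. With the constants of Proposition \ref{p-grad}, define
$$
H(v)=\int_0^v\frac{ds}{1+Cs^{-\delta}}\geq v-\frac{C}{1-\delta}v^{1-\delta}.
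$$
Then $|\nabla H(v)|\leq\kappa$ on $E'$. Integrating along shortest paths to $\Gamma$, and using Lemma \ref{l-rough}, we get $v\leq\kappa d+O(d^{1-\delta})$ as $d=d(\cdot,o)\to\infty$. This proves \eqref{e-decay}.

Since $\frac12(n-4)a=\beta\kappa^2$, the second equation in \eqref{eqw} reads
\begin{equation}\label{e-v}
\Delta v=\frac{3|\nabla v|^2+\beta\kappa^2}{v}.
\end{equation}
By Lemma \ref{l-unb}, the open set $\{v>\max_\Gamma v\}\subset E'$ is non-empty, and by \eqref{e-v} $\nabla v$ does not vanish identically on it. So it contains a compact $(n-1)$-dimensional piece $\Sigma$ of a level set $\{v=v_0\}$ on which $\nabla v\neq0$.

Let $\Phi_t$ be the flow of $\nabla v$. Along the orbits starting from $\Sigma$ the function $v$ is strictly increasing, so they never reach $\Gamma$. Since $|\nabla v|$ is bounded, they exist for all $t\geq0$, and $\Phi_t(\Sigma)\subset E\cap B_{C(1+t)}$. The map $(t,p)\mapsto\Phi_t(p)$ is injective on $[0,\infty)\times\Sigma$, and it pulls $dV_g$ back to
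$$
|\nabla v(p)|\,J(t,p)\,dt\,dA(p),\qquad J(t,p)=\exp\int_0^t\Delta v(\Phi_s(p))\,ds .
$$

Fix $p\in\Sigma$ and write $v(t)=v(\Phi_t(p))$. The constants below do not depend on $p$. Since $\dot v=|\nabla v|^2$, equation \eqref{e-v} gives
$$
J(t,p)=\Big(\frac{v(t)}{v_0}\Big)^3\exp\Big(\beta\int_0^t\frac{\kappa^2}{v(s)}\,ds\Big).
$$
Moreover $v(t)\leq C(1+t)$ and $\frac d{dt}H(v(t))\leq\kappa^2$, whence $v(t)\leq\kappa^2t+C(1+t)^{1-\delta}$. Let $t\geq1$. We use this bound on $[0,t/2]$ and the monotonicity of $v$ on $[t/2,t]$, and obtain
$$
\int_0^t\frac{\kappa^2}{v(s)}\,ds\geq\log t-C+\frac{\kappa^2}2\,\xi,\qquad\xi:=\frac t{v(t)}\geq c_0>0 .
$$
The function $\xi^{2q-3}e^{\beta\kappa^2\xi/2}$ has a positive lower bound on $[c_0,\infty)$, and $\beta+3=2P_n-1$. Therefore
$$
v(t)^{-2q}J(t,p)\geq c\,t^{\beta+3-2q}\,\xi^{2q-3}e^{\beta\kappa^2\xi/2}\geq c'\,t^{2(P_n-q)-1}.
$$
Integration over $[1,r/C-1]\times\Sigma$ gives \eqref{e-growth}.

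\smallskip
It remains to show optimality. If $5\leq n\leq9$, let $(N^{n-1},g_N)$ be a closed hyperbolic manifold, scaled so that $\ricc_N=k\,g_N$ with $k=n-10$, and let $\sigma=1$. If $n\geq10$, let $N$ be a flat torus, $k=0$ and $\sigma=\frac6{n-4}$. In both cases $(n-1)\sigma=\beta+3$. On $E=(1,\infty)\times N$ consider
$$
g=dt^2+t^{2\sigma}g_N,\qquad u=(\kappa t)^{-2},
$$
and extend $g$ in any way to a complete metric on $\RR\times N$. The radial and tangential eigenvalues of $\ricc$ are
$$
-(n-1)\sigma(\sigma-1)t^{-2}\qquad\text{and}\qquad k\,t^{-2\sigma}-\sigma(\beta+2)t^{-2},
$$
and those of $\nabla^2u/u$ are $6t^{-2}$ and $-2\sigma t^{-2}$. Since $3au=\frac{6\beta}{n-4}t^{-2}$, substitution shows that in both cases
\begin{equation}\label{equ}
\ricc=\frac{\nabla^2u}u-3au\,g,\qquad\Delta u=-(n-4)au^2 .
\end{equation}
For any positive function $u$, the trace of \eqref{equ} gives $R=-u$, and then \eqref{equ} is the system \eqref{eq}. So $g$ is critical on $E$. Finally $R=-(\kappa t)^{-2}$ and $dV_g=t^{2P_n-1}dt\,dV_N$, from which the remaining assertions follow.
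\end{proof}

\begin{proof}[Proof of Corollary \ref{c-energy}]
If $M$ is compact, integrate the second equation in \eqref{eq}. Otherwise apply Theorem \ref{t-end} with $E=M\setminus\{o\}$ and $q=2$.
\end{proof}

\section{Proof of Theorem \ref{t-kill}}\label{s-kill}

Let $5\leq n\leq9$, and set
$$
\alpha=\frac{n-4}{10-n},\qquad m=(n-4)\alpha,\qquad\Lambda=\frac{10-n}{8(n-1)}.
$$
Given a metric $g$ and a function $u=e^w>0$, define
$$
h=ug,\qquad\phi=-\frac{w}{2\alpha},\qquad d\mu=e^{m\phi}dV_h=u^2dV_g,\qquad\LL=\Delta_h+m\,h(\nabla\phi,\nabla\,\cdot\,).
$$
The operator $\LL$ is symmetric with respect to $\mu$ and equals $u^{-1}L$. The formulas for a conformal change give
$$
\ricc_g-\nabla^2_gw-dw\otimes dw=\ricc_h-m(\nabla^2_h\phi+d\phi\otimes d\phi)-\alpha(\LL\phi)h .
$$
Hence, as in \cite[Proposition 2.1]{CMM2} and \cite[Section 2]{Zhang}, the system \eqref{equ} is equivalent to
\begin{equation}\label{e-qe}
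\ricc_h-m(\nabla_h^2\phi+d\phi\otimes d\phi)=-\Lambda h,\qquad\LL\phi=\Lambda .
\end{equation}

Suppose that $g$ is complete and critical, with $u=-R>0$. By Lemma \ref{l-rough} with $K=\{o\}$, the function $|\nabla\phi|_h=\alpha^{-1}|\nabla v|_g$ is bounded. In particular $v$ grows at most linearly, so $h=v^{-2}g$ is complete. Until the end of the proof of part (i), gradients, Hessians and norms refer to $h$.

The next proposition shows how a Killing field raises the bottom of the spectrum of $-\LL$. Its proof uses the Bochner identity for a ground state that underlies Perelman's $\lambda$-functional \cite{Per}.

\begin{prop}\label{p-spec}
Let $g$ be complete and critical, with $R<0$ and $5\leq n\leq9$. Assume that $g$ has a non-zero Killing field $V$ and that its isometry group is compact. Then
$$
\lambda_0:=\inf_{0\neq f\in C_c^\infty(M)}\frac{4\int|\nabla f|^2d\mu}{\int f^2d\mu}\geq(m+1)\Lambda .
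$$
\end{prop}

\begin{proof}
The isometries of $g$ preserve $h$, $\phi$ and $\mu$. Smoothing the $h$-distance from $o$ (see \cite{GW}) and averaging over the group, we obtain a smooth, proper, invariant function $U\geq0$ with bounded gradient. For $\eps>0$ the operator $-4\LL+\eps U$ has compact resolvent. Let $\lambda_\eps$ be its first eigenvalue and $f>0$ the eigenfunction with $\int f^2d\mu=1$. Then $f$ is invariant, because $\lambda_\eps$ is simple, and $\lambda_\eps\to\lambda_0$ as $\eps\to0$.

\smallskip
\emph{Step 1: $f\to0$ at infinity.} Let $f_*$ be the maximum of $f$ on the compact set $\{\eps U\leq\lambda_\eps\}$. Testing the equation with $(f-f_*)_+$ shows that $f\leq f_*$ on $M$. For $x$ outside a compact set, Lemma \ref{l-max} with $F=f$ and $\sigma=f_*$ gives $z\in B^x$ such that $f(z)\geq f(x)$ and
$$
(\eps U(z)-\lambda_\eps)f(z)=4\LL f(z)\leq Cf_* .
$$
The $h$-distance from $x$ to $z$ is at most $1$, so $U(z)\to\infty$ as $x\to\infty$. Hence $f(x)\to0$.

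\smallskip
\emph{Step 2: an upper bound.} Write $f^2=e^{-\xi}$. Then $2\LL\xi=|\nabla\xi|^2-\eps U+\lambda_\eps$ and $\int|\nabla\xi|^2f^2d\mu\leq\lambda_\eps$. By \eqref{e-qe} and the Bochner formula,
$$
\tfrac12\big(\LL-\langle\nabla\xi,\nabla\,\cdot\,\rangle\big)|\nabla\xi|^2=|\nabla^2\xi|^2+m\langle\nabla\phi,\nabla\xi\rangle^2-\Lambda|\nabla\xi|^2-\tfrac\eps2\langle\nabla\xi,\nabla U\rangle .
$$
Multiply by $\eta^2f^2$, where $\eta$ is a cutoff function, and integrate. For every $t\in(0,1)$, the left-hand side gives
$$
-\int\eta\,\langle\nabla\eta,\nabla|\nabla\xi|^2\rangle f^2d\mu\leq t\int\eta^2|\nabla^2\xi|^2f^2d\mu+\frac{\lambda_\eps}t\sup|\nabla\eta|^2 .
$$
Since $h$ is complete, we may let $\eta\uparrow1$ with $\sup|\nabla\eta|\to0$, and then $t\to0$. We find
\begin{equation}\label{e-upper}
\int\big(|\nabla^2\xi|^2+m\langle\nabla\phi,\nabla\xi\rangle^2\big)f^2d\mu\leq\Lambda\lambda_\eps+\tfrac\eps2\sqrt{\lambda_\eps}\,\sup|\nabla U| .
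\end{equation}

\emph{Step 3: a lower bound.} By Step 1, $(f^2-t)_+$ has compact support for $t>0$. So for every smooth function $\chi$,
\begin{equation}\label{e-test}
\int(f^2-t)_+\,\LL\chi\,d\mu=\int_{\{f^2>t\}}\langle\nabla\chi,\nabla\xi\rangle f^2d\mu\leq\Big(\int\langle\nabla\chi,\nabla\xi\rangle^2f^2d\mu\Big)^{1/2}.
\end{equation}
Taking $\chi=\phi$ and $t\to0$, we get $\int\langle\nabla\phi,\nabla\xi\rangle^2f^2d\mu\geq\Lambda^2$.

Next, $V$ is a Killing field of $h$, so $\frac12\nabla|V|^2=-\nabla_VV$. Since $V\phi=V\xi=0$, it follows that
$$
\tfrac12\langle\nabla|V|^2,\nabla\phi\rangle=\nabla^2\phi(V,V),\qquad\tfrac12\langle\nabla|V|^2,\nabla\xi\rangle=\nabla^2\xi(V,V).
$$
Bochner's formula for Killing fields and \eqref{e-qe} now give $\frac12\LL|V|^2=|\nabla V|^2+\Lambda|V|^2$. As $\nabla V$ is skew-symmetric, $2|\nabla_VV|^2\leq|\nabla V|^2|V|^2$. Thus, for $s>0$, the function $\chi=\frac12\log(|V|^2+s)$ satisfies
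$$
\LL\chi\geq\frac{\Lambda|V|^2}{|V|^2+s},\qquad|\langle\nabla\chi,\nabla\xi\rangle|\leq|\nabla^2\xi| .
$$
The zero set of $V$ has measure zero. Letting $s,t\to0$ in \eqref{e-test}, we obtain $\int|\nabla^2\xi|^2f^2d\mu\geq\Lambda^2$.

The left-hand side of \eqref{e-upper} is therefore at least $(m+1)\Lambda^2$. We conclude by letting $\eps\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-kill}]
(i) Suppose that $R\not\equiv0$. Then $u=-R>0$, and $q>P_n>2$ by Theorem \ref{t-end}. The isometry group of $g$ acts properly and preserves the finite measure $u^qdV_g$. It is therefore compact, since otherwise a small ball would have infinitely many disjoint translates.

Put $p=2\alpha(q-2)$. The condition $2<q\leq Q_n$ means that $0<p\leq m+1$. The function $f_0=e^{-p\phi/2}$ satisfies $f_0^2\,d\mu=u^qdV_g$. Since $|\nabla\phi|$ is bounded and $h$ is complete, $f_0$ lies in the closure of $C_c^\infty(M)$ in $H^1(\mu)$, and we may test $\LL\phi=\Lambda$ with $f_0^2$. This gives
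$$
4\int|\nabla f_0|^2d\mu=p^2\int|\nabla\phi|^2f_0^2\,d\mu=p\Lambda\int f_0^2\,d\mu .
$$
By Proposition \ref{p-spec}, $p=m+1$ and $f_0$ minimizes the Rayleigh quotient. So $-4\LL f_0=p\Lambda f_0$, that is, $|\nabla\phi|^2\equiv\Lambda/p$. Hence $|\nabla_gv|_g$ is a positive constant. Along the complete flow of $-\nabla_gv$ the function $v$ then becomes negative, which is impossible.

\smallskip
(ii) We take the product of $N$ with a classical quasi-Einstein surface (see \cite[9.118]{Besse}). Scale $g_N$ so that $\ricc_N=-(m+1)g_N$, and set
$$
h_0=\frac{ds^2}{F(s)}+F(s)\,d\theta^2+g_N,\qquad F(s)=s^2-s^{1-m},\qquad s\geq1,
$$
where $\theta$ has period $4\pi/F'(1)=4\pi/(m+1)$. This is a smooth complete metric on $\RR^2\times N$, and $s$ is a smooth function. On the first factor the Gauss curvature is $-F''/2$, the Hessian of $s$ is $F'/2$ times the metric, and $|\nabla s|^2=F$. Since
$$
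\frac{F''}2+\frac{mF'}{2s}=m+1=\frac{F'}s+(m-1)\frac F{s^2},
$$
the pair $h=\frac{m+1}\Lambda h_0$, $\phi=\log s$ solves \eqref{e-qe}. Thus $g=s^{2\alpha}h$ is critical, with $R=-s^{-2\alpha}$, and it is complete because $g\geq h$. Finally,
$$
\int|R|^q\,dV_g=C\int_1^\infty s^{(n-2q)\alpha}\,ds
$$
is finite exactly when $q>\frac n2+\frac1{2\alpha}=Q_n$.
\end{proof}

\section{Proof of Theorem \ref{t-two}}\label{s-two}

We use the second variation in a conformal metric, following \cite{FC} and \cite[Section 3]{CMM2}. The exponent is taken slightly above the value $\frac3{n-4}$ used in \cite{CMM2}, which leaves a positive term proportional to $u$.

\begin{proof}[Proof of Theorem \ref{t-two}]
Suppose that $R\not\equiv0$, so that $u=-R>0$. At $k=\frac3{n-4}$ the quantity
$$
c_1=1+k-\frac{n-1}4k^2
$$
equals $\frac{(n-1)(4n-25)}{4(n-4)^2}$, which is positive for $n\geq7$. Fix a slightly larger $k$, so that both $c_1$ and $c_2=((n-4)k-3)a$ are positive, and let $\gt=u^{2k}g$.

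Let $E$ be one of at least two unbounded components of $M\setminus K$. For $j\geq2$, minimize the $\gt$-length among curves in the compact set $\{d_K\leq j\}$ that join $\{d_K=j\}\cap E$ to $\{d_K=j\}\setminus E$. A minimizer $\gamma$ meets $\{d_K=j\}$ only at its endpoints, so it is a $\gt$-geodesic, and it passes through $K$. Parametrize it by $g$-arclength $s$ with $\gamma(0)\in K$. It is then defined at least on $[-j,j]$.

The geodesic equation is $\nabla_{\dot\gamma}\dot\gamma=k(\nabla w)^\perp$, so $w_{ss}=\nabla^2w(\dot\gamma,\dot\gamma)+k|(\nabla w)^\perp|^2$. Together with \eqref{eqw} and the conformal change formula, this gives
$$
\ricc_{\gt}(\dot\gamma,\dot\gamma)=[1-(n-2)k]\,w_{ss}+(1+k)w_s^2+c_2u .
$$
Let $\chi=1-|s|/j$. The second variation inequality for $\gt$, with test function $u^{k/2}\chi$, reads
$$
\int_{-j}^j\chi^2\,\ricc_{\gt}(\dot\gamma,\dot\gamma)\,ds\leq(n-1)\int_{-j}^j\Big(\chi_s+\frac k2w_s\chi\Big)^2ds .
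$$
Integrating the term with $w_{ss}$ by parts, we obtain
$$
\int_{-j}^j\big(c_1w_s^2+c_2u\big)\chi^2\,ds\leq(n-1)\int_{-j}^j\chi_s^2\,ds+C\int_{-j}^j|\chi\chi_sw_s|\,ds ,
$$
with $C$ depending only on $n$ and $k$. By Young's inequality, $\int_{-j}^ju\chi^2\,ds\leq C'/j$. But this integral is at least $\frac12\min_{\{d_K\leq1\}}u>0$, and we reach a contradiction as $j\to\infty$.
\end{proof}

\end{document}
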